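# A short proof of the capacity region of spatially correlated interference networks with delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vahid and Calderbank determined the capacity region of the two-user binary interference channel with spatially correlated on/off links and delayed state feedback. They showed that it is also the linear throughput region of the corresponding packet network. We give a short, self-contained proof of both statements. One rule achieves the whole region for every admissible link distribution: repeat each symbol until some receiver hears it, then send random linear combinations of the symbols that the wrong receiver heard. The analysis is a single first-moment count. A small variation shows that feedback of the cross links alone suffices.

## 1. The theorem

There are two transmitters and two receivers, and receiver $i$ wants the message $W_i$ of transmitter $i$. In slot $t$, the link from transmitter $i$ to receiver $j$ has state $\alpha_{ji}(t)\in\{0,1\}$ (off or on). It is a *direct* link if $i=j$ and a *cross* link otherwise.

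The quadruples $\alpha(t)$, $t\ge1$, are i.i.d. and independent of the messages. In slot $t$ the transmitters know $\alpha^{t-1}=(\alpha(1),\dots,\alpha(t-1))$. The receivers know all the states in the block.

Each link is on with probability $p$. The two links leaving a transmitter have correlation coefficient $\rho_{\rm Tx}$, and the two links entering a receiver have correlation coefficient $\rho_{\rm Rx}$. The joint law is otherwise arbitrary. Put

$$\beta=1+(1-\rho_{\rm Tx})(1-p)\ \ge 1,\qquad b=2p-p^2-\rho_{\rm Rx}\,p(1-p).$$

In the notation of [1], $b=1-p^{\rm Rx}_{00}$. By inclusion–exclusion, for all $i,j$,

$$\Pr(\alpha_{ji}=1)=p,\qquad \Pr(\alpha_{1i}\vee\alpha_{2i}=1)=\beta p,\qquad \Pr(\alpha_{j1}\vee\alpha_{j2}=1)=b. \tag{1}$$

We use nothing else about the law of $\alpha(t)$. Since (1) is symmetric in the two users, every argument below also holds with the users exchanged.

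**Binary model.** The messages are independent, and $W_i$ is uniform on a set of size $2^{m_i}$. The input $X_i(t)\in\mathbb F_2$ is an arbitrary function of $(W_i,\alpha^{t-1})$. Receiver $j$ observes

$$Y_j(t)=\alpha_{j1}(t)X_1(t)+\alpha_{j2}(t)X_2(t)\in\mathbb F_2 .$$

**Packet model.** The message $W_i$ is a column of $m_i$ real packets. The input is $X_i(t)=v_i(t)W_i$, where the row vector $v_i(t)\in\mathbb R^{m_i}$ is a function of $\alpha^{t-1}$ and has norm at most $1$. Receiver $j$ observes

$$Y_j(t)=\alpha_{j1}(t)g_{j1}(t)X_1(t)+\alpha_{j2}(t)g_{j2}(t)X_2(t).$$

The real gains $g_{ji}(t)$ are known to the receivers and are nonzero whenever the link is on. They may have any joint law with the states. Write $Y_j^n=AW_j+BW_{3-j}$. Receiver $j$ decodes if $Ax+By=0$ forces $x=0$, that is, if $W_j$ is a linear function of $Y_j^n$. This is equivalent to the projection condition in [1].

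In either model, $(R_1,R_2)$ is *achievable* if there are codes of length $n\to\infty$ with $m_i/n\to R_i$ and failure probability tending to $0$.

(The packet definition in [1] says "with probability 1". As in the proof given there, this must be read asymptotically, because a direct link is off for the whole block with probability $(1-p)^n$.)

**Theorem** (Vahid and Calderbank [1, Theorem 1]). *In both models, the closure of the set of achievable pairs is*

$$\mathcal R=\Big\{(R_1,R_2):\ 0\le R_1,R_2\le p,\quad R_1+\frac{R_2}{\beta}\le b,\quad R_2+\frac{R_1}{\beta}\le b\Big\}.$$

## 2. Previous proofs and what is new

For independent links, Vahid, Maddah-Ali and Avestimehr proved the binary result with a scheme of up to five phases [2], and introduced the packet model [3]. Vahid and Calderbank simplified that scheme so that it uses fewer queues and only the outgoing link states of each transmitter [4]. They then treated correlation at the transmitters [5], and finally the general case [1].

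To my knowledge, the proof in [1] is the simplest existing proof of the full theorem. It sorts packets into four retransmission queues per transmitter, combines packets from different queues, and calls a two-multicast code from [2]. The number of phases depends on the parameters. The rates are computed for two numerical examples, the general protocol is outlined, and the other corner points are referred to modifications of [2]. The converse is proved separately for each model.

**What is new.**

1. Achievability follows from one counting lemma, valid for each fixed state sequence (Section 3). The proof needs no pairing of queues, multicast subroutine, parameter regimes, corner points or time sharing.
2. The packet model follows from the binary one by a short determinant argument, for arbitrary gains (Section 4).
3. The same lemma shows that each transmitter needs feedback only about its own cross link (Section 6). This feedback pattern is not among those treated in [4].

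The converse (Section 5) is the argument of [1, 2], condensed and written once for both models. The outside tools used are linear algebra, Fubini's theorem, the weak law of large numbers, and the basic entropy inequalities, including Fano's.

**Borrowed ideas.** Repeating a symbol until someone hears it is the first phase of [1], and is standard for erasure broadcast channels [6]. Ghasemi, Motahari and Khandani [7] used fresh symbols followed by combinations of the interference they caused, in Gaussian multi-antenna channels. Their analysis checks a rank formula for generic channel matrices at the corner points of the region. Splitting errors according to the set of users involved comes from the usual analysis of the multiple-access channel [8, Ch. 4]. The determinant argument is classical [9].

## 3. Achievability in the binary model

If $p=0$, then $\mathcal R=\{(0,0)\}$ and there is nothing to achieve. Otherwise $\mathcal R$ is the closure of its interior. Fix an interior point $(R_1,R_2)$ and let $m_i=\lfloor nR_i\rfloor$.

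### The code

Denote the $m_1+m_2$ message bits by $w_k$, using disjoint index sets for the two users. Draw independent fair bits $c_{tk}$ in advance and reveal them to everyone. Transmitter $i$ runs the following two steps, without waiting for the other transmitter, and stops after slot $n$.

> **Step 1.** Send your bits in order. Repeat each one until a slot in which at least one of your two outgoing links is on. The bit is *heard* in that slot. It is *leaked* if your cross link is on in that slot, and *private* otherwise. Let $L_i$ and $P_i$ index the leaked and the private bits.
>
> **Step 2.** In every later slot $t$, send $\sum_{k\in L_i}c_{tk}w_k$.

So that every bit is classified, imagine Step 1 continuing beyond slot $n$ if necessary. It ends almost surely. By (1), each bit of transmitter $i$ is leaked with probability $p/(\beta p)$, independently of its other bits. Thus

$$|L_i|\sim\mathrm{Binomial}(m_i,1/\beta),\qquad |P_i|=m_i-|L_i|. \tag{2}$$

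The private bits of transmitter 2 never reach receiver 1. Hence

$$Y_1^n=M\,(w_k)_{k\in P_1\cup L_1\cup L_2},$$

where the binary matrix $M$ is determined by the states and by $c$. If $M$ is injective, receiver 1 recovers $W_1$ by solving its linear equations.

### The count

For each of the three nonempty sets $J\subseteq\{1,2\}$, define a number of unknowns and a number of equations:

$$d_J=|P_1|+\sum_{j\in J}|L_j|,\qquad N_J=\#\{t\le n:\ \alpha_{1j}(t)=1\text{ for some }j\in J\}.$$

**Lemma.** *For a fixed state sequence,*

$$\Pr_c\,(M\text{ is not injective})\le\sum_{J\ne\emptyset}2^{\,d_J-N_J}.$$

*Proof.* We may assume $N_{\{1\}}\ge d_{\{1\}}=m_1$, since otherwise the bound exceeds $1$. Then transmitter 1 finishes Step 1 by slot $n$.

Define the *type* of a vector $z\in\mathbb F_2^{P_1\cup L_1\cup L_2}$ to be $\{j: z|_{L_j}\ne0\}$. If $z$ has empty type and $k\in P_1$ is heard in slot $t$, then $(Mz)_t=z_k$. So the only kernel vector of empty type is $0$. It remains to show that, for each $J\neq\emptyset$, the expected number of kernel vectors of type $J$ is at most $2^{d_J-N_J}$.

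Vectors of type $J$ lie in the $d_J$-dimensional space $E_J$ of vectors supported on $P_1\cup\bigcup_{j\in J}L_j$. Consider the $N_J$ slots counted above. Call such a slot $t$ *coded* if some transmitter $j\in J$ with $\alpha_{1j}(t)=1$ is in Step 2. Call it *uncoded* otherwise, and let $u$ be the number of uncoded slots.

*Uncoded slots.* On $E_J$, a transmitter outside $J$ sends $0$ throughout Step 2. So in an uncoded slot $t$, the equation $(Mz)_t=0$ on $E_J$ does not involve $c$, and involves only bits heard in slot $t$. It is nontrivial, because it contains a bit from a transmitter in $J$. Each bit is heard in only one slot, so these $u$ equations have disjoint nonempty supports. They therefore have exactly $2^{d_J-u}$ solutions in $E_J$.

*Coded slots.* Fix one of these solutions $z$ that has type $J$. In a coded slot $t$, the value $(Mz)_t$ contains a term $\sum_{k\in L_j}c_{tk}z_k$ with $z|_{L_j}\ne0$. This term is a fair bit, independent of the other transmitter's term. Different slots use independent coefficients. So $z$ satisfies all the coded equations with probability $2^{-(N_J-u)}$.

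The expected number of kernel vectors of type $J$ is thus at most $2^{d_J-u}\,2^{-(N_J-u)}=2^{d_J-N_J}$. ∎

### The rates

By (1), (2) and the weak law of large numbers, we have the following limits in probability.

| $J$ | $\lim d_J/n$ | $\lim N_J/n$ |
|---|---|---|
| $\{1\}$ | $R_1$ | $p$ |
| $\{2\}$ | $(1-1/\beta)R_1+R_2/\beta$ | $p$ |
| $\{1,2\}$ | $R_1+R_2/\beta$ | $b$ |

In each row the first limit is strictly smaller than the second. The first and last rows are defining inequalities of the interior of $\mathcal R$. In the middle row, the first limit is a convex combination of $R_1$ and $R_2$, both of which are less than $p$.

The bound in the Lemma therefore tends to $0$ in probability, so $M$ is injective with probability tending to $1$. The same holds at receiver 2. By averaging, we can fix $c$ for each $n$ so that both receivers' matrices are injective with probability $1-o(1)$ over the states. Hence $(R_1,R_2)$ is achievable. ∎

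## 4. Achievability in the packet model

Take the binary code just constructed. Wherever it sends $\sum_{k\in S}w_k$ in slot $t$, send instead the real combination of packets $\sum_{k\in S}\xi_{tk}w_k$. Here the $\xi_{tk}\in[0,1/n]$ are constants fixed in advance. The norm constraint holds because $m_i\le n$.

The matrix $M$ becomes a real matrix $M'$ with entries

$$M'_{tk}=M_{tk}\,g_{1i}(t)\,\xi_{tk},$$

where $i$ is the owner of packet $k$ and $M_{tk}$ is read as the real number $0$ or $1$.

Fix the states and gains, and suppose that $M$ is injective. Then some square submatrix of $M$ containing all the columns has nonzero determinant, so some term of its permutation expansion is nonzero. The corresponding minor of $M'$ is a polynomial in $\xi$, in which that term has a nonzero coefficient. Different permutations give different monomials, so the polynomial is nonzero. Hence $M'$ is injective for almost every $\xi$.

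The same holds at receiver 2. By Fubini's theorem, for almost every fixed $\xi$, the probability that both receivers decode is at least the probability that both binary matrices are injective. This is $1-o(1)$. ∎

## 5. The converse in both models

Take a sequence of codes achieving $(R_1,R_2)$. For a fixed channel realization and a list $A$ of signals or messages, define $h(A)$ as follows.

- In the binary model, $h(A)$ is the entropy of $A$ in bits, the randomness coming from the messages.
- In the packet model, $h(A)$ is the rank of $A$, viewed as a list of linear forms in the $m_1+m_2$ packets.

Put $h(A\mid B)=h(A,B)-h(B)$. In both models $h$ is monotone and submodular, so the chain rule holds and conditioning cannot increase $h$. A single channel symbol has $h\le1$.

Let $H$ denote the average of $h$ over the channel. Then $H(W_j\mid Y_j^n)=o(n)$. In the binary model this is Fano's inequality. In the packet model, $H(W_j\mid Y_j^n)$ is at most $m_j$ times the failure probability.

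Let $Z_j(t)=\alpha_{j1}(t)X_1(t)$. Given the channel and $W_2$, the sequences $Y_j^n$ and $Z_j^n$ determine each other (linearly, in the packet model). Since $Z_j^n$ involves only $W_1$, we have $H(Y_j^n\mid W_2)=H(Z_j^n)$. Therefore

$$m_1=H(W_1\mid W_2)\le H(Y_1^n\mid W_2)+o(n)=H(Z_1^n)+o(n), \tag{3}$$

$$m_2+H(Z_2^n)=H(W_2,Y_2^n)=H(Y_2^n)+o(n)\le bn+o(n). \tag{4}$$

The last inequality holds because $Y_2(t)=0$ unless a link into receiver 2 is on. Similarly $H(Z_1^n)\le pn$, so (3) gives $R_1\le p$.

Now let $e_t=h(X_1(t)\mid Z_2^{t-1})$. This is a function of $\alpha^{t-1}$, so it is independent of $\alpha(t)$. By the chain rule and (1),

$$H(Z_2^n)=\sum_t\mathbb E[\alpha_{21}(t)\,e_t]=p\sum_t\mathbb E e_t ,$$

$$H(Z_1^n)\le\sum_t H\big(Z_1(t),Z_2(t)\mid Z_2^{t-1}\big)=\sum_t\mathbb E\big[(\alpha_{11}(t)\vee\alpha_{21}(t))\,e_t\big]=\beta p\sum_t\mathbb E e_t .$$

Thus $H(Z_1^n)\le\beta H(Z_2^n)$. With (3) and (4), this gives $R_2+R_1/\beta\le b$. Exchanging the users gives the other two inequalities. This completes the proof of the Theorem. ∎

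## 6. A by-product: cross-link feedback suffices

This section is not needed for the Theorem.

**Corollary.** *In both models, the region remains $\mathcal R$ if each transmitter learns only the past states of its own cross link. The receivers still know all the states.*

*Proof.* The converse still applies. For achievability, let $p>0$, fix an interior point $(R_1,R_2)$ of $\mathcal R$, and put $n_i=\lfloor nR_i/(\beta p)\rfloor\le n$. Replace Step 1 by sending $n_i$ symbols once each. Keep Step 2, which needs only the cross-link states.

A symbol sent while both outgoing links are off never reaches a receiver. Let $m_i$ now count the other symbols. The received signals are exactly those of the original code run on these $m_i$ symbols.

Although $m_i$ now depends on the states, the Lemma still applies, because it concerns a fixed state sequence. Also $m_i/n\to R_i$ and $|L_i|/n\to R_i/\beta$ in probability, as before. By Sections 3 and 4, receiver $i$ recovers these $m_i$ symbols, whatever their values, with probability $1-o(1)$.

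Finally, fix a small $\varepsilon>0$ and let the $n_i$ symbols be random linear combinations of $\ell_i=\lfloor n(R_i-\varepsilon)\rfloor$ message symbols. Take the coefficients independent and uniform in $\mathbb F_2$, or in $[0,1/n]$ for the packet model. In the packet model, each entry of $v_i(t)$ is then still at most $1/n$.

Given the states, the $m_i$ recovered symbols determine the message except with probability at most $2^{\ell_i-m_i}$. Over $\mathbb F_2$ this is a union bound over nonzero vectors. Over $\mathbb R$ the probability is $0$ whenever $m_i\ge\ell_i$. The bound tends to $0$ in probability. Fix good coefficients by averaging, and let $\varepsilon\to0$. ∎
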